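# Holes in percolation clusters and backbones obey Fisher's law size by size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Ziff and Deng mapped no-enclave percolation to holes in a percolation backbone, and argued that holes in a cluster or backbone of dimension $D$ have size exponent $\tau=1+D/2$. We prove a sharper statement for critical site percolation on the triangular lattice. The number $\rho(h)$ of holes of exactly $h$ sites, per site of the cluster or backbone, is asymptotic to a constant times $1/[h^2\psi(\sqrt h)]$, where $\psi$ is the one-arm or monochromatic two-arm probability. Hence $\tau=187/96$ for simple holes and $\tau=1.82166658\ldots$ for backbone holes. In a single sample of side $L$, the largest cluster or backbone, of mass $S$, has $[1+o(1)]\rho(h)S$ such holes for $h$ up to $L^{D/\tau-\epsilon}$, and the exponent $D/\tau$ is optimal. We also show that the mean size of the largest hole, proposed to be exactly half the system, exceeds one half by a positive amount.

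---

Sheinman et al. [1] proposed no-enclave percolation (NEP) as a model for the collapse of an active gel [2]. Their Fisher exponent $\tau=1.82(1)$ lies below the usual bound of 2, which prompted a debate [3]. Hu, Ziff and Deng [4] identified NEP clusters with holes in a backbone. Assuming a power-law distribution, and a number of holes proportional to the mass that surrounds them, they obtained $\tau=1+D/2$ for both simple and backbone holes, in agreement with their simulations. They also concluded from color symmetry that the largest hole fills on average exactly half of a periodic triangular lattice.

Both dimensions $D$ are now known exactly. That of the cluster is due to Lawler, Schramm and Werner [5], and that of the backbone to Nolin, Qian, Sun and Zhuang [6]. In the continuum, the conformal radius of the simple hole around a point has a known law [7], and the cluster carries a natural mass measure [8,9]. Volume estimates exist for near-critical holes [10], and cumulative counts for hull areas [11] and random-walk holes [12]. Arm exponents control the number of holes in a wide window of sizes. They do not give the number of holes of one size, which is what defines $\tau$, and we know of no previous proof of that law. In this Letter we prove it, show that it holds in a single sample, and correct the statement about the largest hole.

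We color the sites of the triangular lattice black or white independently with probability $1/2$. Let $\Lambda_r(x)$ be the hexagon of sites within lattice distance $r$ of $x$, and let $\Gamma_r(x)$ be its outermost ring. We omit $x$ when it is the origin, and round radii to integers. Positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such constants.

We treat simple holes ($k=1$) and backbone holes ($k=2$) together. A backbone is a *block*, that is, a maximal biconnected set of black sites. Given a circuit $\Gamma$, declare it black, and let $K^\Gamma$ be its cluster ($k=1$) or its block ($k=2$) among the sites on or inside it. By Menger's theorem, a black site inside $\Gamma$ is in $K^\Gamma$ when it has $k$ otherwise disjoint black paths, or arms, to $\Gamma$. The *holes* are the connected components of the remaining sites inside $\Gamma$.

Write $K=K^{\Gamma_n}$, let $H$ be the hole containing the origin, and put $A_n=|H|$, with $A_n=0$ if $0\in K$. Then
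$$
\psi(n):=P(0\in K)=n^{-\xi+o(1)},\qquad D=2-\xi. \tag{1}
$$
Here $\xi=5/48$ for $k=1$ [5]. For $k=2$, $\xi=0.3566668367\ldots$ is the unique root in $(1/4,2/3)$ of $\frac14\sqrt{36\xi+3}+\sin\big(\frac{2\pi}3\sqrt{12\xi+1}\big)=0$ [6].

Our first result is that the number of holes per site of $K$,
$$
\rho(h)=\lim_{n\to\infty}\frac{P(A_n=h)}{h\,\psi(n)}, \tag{2}
$$
exists and is positive for every $h\ge1$, and that for a constant $a=a_k>0$ and every $y>0$,
$$
\rho(h)\sim\frac{a}{h^2\psi(\sqrt h)},\qquad \frac{\rho(\lfloor yh\rfloor)}{\rho(h)}\to y^{-\tau}\qquad(h\to\infty), \tag{3}
$$
with
$$
\tau=1+\frac D2=\begin{cases}187/96,&k=1,\\ 1.82166658\ldots,&k=2.\end{cases} \tag{4}
$$
The convergence in (2) is uniform, in the sense that
$$
P(A_n=h)\sim h\rho(h)\psi(n)\qquad\text{whenever } n^2/h\to\infty. \tag{5}
$$

Our second result concerns the $L\times L$ periodic system of Ref. [4]. Let $S$ be the mass of the largest black cluster or block, and let $N_h$ be the number of components of its complement with exactly $h$ sites. For any $\theta<D/\tau$ and any sequence $1\le h=h(L)\le L^\theta$,
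$$
\frac{N_h}{\rho(h)S}\to1,\qquad\text{and also}\qquad \frac1S\sum_{j\ge1} N_j\to\sum_{j\ge1}\rho(j), \tag{6}
$$
in probability. The first limit fails if $h\ge L^\theta$ with $\theta>D/\tau$. The threshold $D/\tau$ is $182/187$ for simple holes and $0.9021\ldots$ for backbone holes.

Our third result is that the size $h_{\max}$ of the largest hole of the largest cluster satisfies
$$
\liminf_{L\to\infty}\frac{E\,h_{\max}}{L^2}>\frac12. \tag{7}
$$

Besides (1), we use the Harris inequality, the Russo–Seymour–Welsh (RSW) bounds, and the convergence of the interface loops to a continuum loop ensemble [13]. We also use three arm bounds for an annulus with radii $r<R$ [14]:

- Four arms of alternating colors have probability at most $C(r/R)^{6/5}$.
- Six disjoint arms, not all of one color, have probability at most $C(r/R)^{5/2}$.
- Three alternating arms in a half-plane have probability at most $C(r/R)^2$.

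The true exponents are $5/4$, $35/12$ and $2$. The main step below shows that $P(A_n=h)$ varies slowly with $h$. Scale invariance then fixes its form.

We begin with some planar geometry. A self-avoiding black path with both ends in $K$ lies in $K$. Let $\partial H\subset K$ be the set of sites outside $H$ that are adjacent to it. Holes are faces of $K$ in a triangulation, so $\partial H$ is connected, and for $k=2$ it is a circuit. The black components inside $H$ are attached to at most $k-1$ sites of $\partial H$, so they do not separate the edges bounding this face. Hence a single white cluster $W\subset H$ is adjacent to every site of $\partial H$. For a given set $H$, being a hole is the intersection of two events. One depends only on $H\cup\partial H$ and includes that $\partial H$ is black. The other is that $\partial H$ has $k$ disjoint arms to $\Gamma$.

A black circuit $\Theta$ inside $\Gamma$ decouples the two sides. It stays connected when one site is removed, so paths through its interior can be rerouted along it. Therefore $K^\Gamma$ on and outside $\Theta$ does not depend on the colors inside. Inside $\Theta$, it equals $K^\Theta$ if $\Theta\subset K^\Gamma$, and is empty otherwise.

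Let $\sigma$ be a site, a circuit, or a possible hole boundary. Put $u_\Gamma(\sigma)=P(\sigma\subset K^\Gamma\mid\sigma\text{ black})$ and $\psi(r,R)=u_{\Gamma_R}(\Gamma_r)$. If $\sigma\subset\Lambda_r$ and $\Gamma$ surrounds $\Lambda_{4r}$, then
$$
u_\Gamma(\sigma)\asymp u_{\Gamma_{2r}}(\sigma)\,u_\Gamma(\Gamma_{2r}). \tag{8}
$$
The upper bound is independence. For the lower bound, use RSW and Harris to add a black circuit on each side of $\Gamma_{2r}$ and two disjoint black paths crossing both. In particular $\psi(R)\asymp\psi(r)\psi(r,R)$ and $\psi(r,R)\ge c(r/R)^C$.

To show that (2) exists we adapt Kesten's construction of the incipient infinite cluster [15], using a monotone coupling as in Ref. [16]. Let $\sigma\subset\Lambda_r$, and let $\Gamma,\Gamma'$ surround $\Lambda_R$, where $R\ge4r$. Let $\mu_\Gamma$ be the measure conditioned on $\sigma$ being black and on $k$ disjoint arms from $\Gamma_{2r}$ to $\Gamma$. The latter event involves only sites strictly between these circuits, and
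$$
u_\Gamma(\sigma)/u_\Gamma(\Gamma_{2r})=\mu_\Gamma(\sigma\subset K^\Gamma).
$$
Sample an unconditioned coloring $\omega$, together with $\mu_\Gamma$ and $\mu_{\Gamma'}$, site by site from common uniform variables. By Harris, a site that is black in $\omega$ is black in the other two. Reveal the sites from the outside in, until the outermost black circuit $\Theta$ of $\omega$ in $\Lambda_R\setminus\Lambda_{2r}$ is found.

If $\Theta$ exists, both conditional laws inside it equal $\mu_\Theta$, so the events $\sigma\subset K^\Gamma$ and $\sigma\subset K^{\Gamma'}$ can be made to coincide. It fails to exist with probability at most $C(r/R)^c$. In that case the sites inside $\Gamma_{2r}$ are still unrevealed, and each event has conditional probability at most $u_{\Gamma_{2r}}(\sigma)$. By (8), the two ratios thus agree up to a factor $1+O((r/R)^c)$.

We apply this to $\sigma=\partial H_0$ and to $\sigma=\{0\}$. For each finite set $H_0\ni0$, the limit $w(H_0)=\lim_n P(H=H_0)/\psi(n)$ exists. Moreover, if $\partial H_0\subset\Lambda_r$,
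$$
P(H_0\text{ is a hole of }K^\Gamma)=\big[1+O((r/R)^c)\big]\,w(H_0)\,P(0\in K^\Gamma). \tag{9}
$$
Summing over the finitely many $H_0$ of size $h$ gives (2). A straight segment shows that $\rho(h)>0$.

We also have
$$
P(A_n\le x)\asymp\psi(\sqrt x,n),\qquad 1\le x\le n^2/100. \tag{10}
$$
Indeed, $A_n\le x$ forces $K$ to meet $\Lambda_{\lceil\sqrt x\rceil}$. Conversely, for large $x$ a circuit of $K$ around the origin in $\Lambda_{\sqrt x/2}$ forces $A_n\le x$, and for bounded $x$ we use $0\in K$.

Next we find many independent contributions to the area of $H$. Conditioning on everything outside separated boxes is a classical route to local limit theorems [17], and was used for cluster masses in Ref. [18]. For holes there is an additional difficulty, since one site on $\partial H$ can change the area by a macroscopic amount. We therefore use only boxes that are shielded.

Let $s\ge2$ and $r=\lambda s$, where $\lambda$ is a large constant chosen below. A *shield* is a circuit consisting of one black arc and one white arc, either of which may be empty. We call $\Lambda_s(z)$ the *core* of $z$, and $\Lambda_{2s}(z)$ its *box*. The site $z$ is *safe* if $\Lambda_r(z)\setminus\Lambda_{2s}(z)$ contains two disjoint shields around $z$.

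Suppose that $z$ is safe and that $\Lambda_r(z)$ lies inside $\Gamma_n$ and does not contain the origin. Then recoloring the box changes neither $K$ nor $H$ on or outside the outer shield.

- For $K$ with $k=2$, a black site $y$ belongs to $K$ exactly when, for each $v\ne y$, some black path joins $y$ to $\Gamma_n$ avoiding $v$. At least one shield does not contain $v$. Rerouting the path along the black arc of that shield, between its first and last visits, avoids the box. For $k=1$ the same argument works without $v$.
- For $H$, the part of the outer shield in $K$ is a single arc or is empty, because black paths between sites of $K$ lie in $K$. The rest of that shield is connected, and a path in the complement of $K$ can be rerouted along it.

An annulus without four alternating arms contains a shield. To see this, note that at most two interfaces cross it. If none does, there is a circuit of one color. If two do, a black path across one of the sectors between them and a white path across the other can be joined along the interfaces.

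Now tile the lattice by rhombi of side $r$, and call a tile *good* if all sites within distance $s$ of its boundary are safe. These sites can be covered by $O(\lambda)$ hexagons of radius $s$. Around each hexagon, divide the annulus with radii $4s$ and $r/2$ into ten annuli of equal ratio. If the hexagon contains an unsafe site, at least nine of the ten have four alternating arms. Therefore a tile is bad with probability at most
$$
C\lambda\cdot\lambda^{-(9/10)(6/5)},
$$
which tends to zero as $\lambda\to\infty$, uniformly in $s$.

We place the boxes at random, so that $\partial H$ cannot systematically avoid them. Let $r\le R\le n/4$. Mark each site with probability $r^{-2}$, independently of everything else. A marked site $z$ is a *center* if $2r<|z|\le2R$ and no other mark lies within distance $2r$ of it. The hexagons $\Lambda_r(z)$ of different centers are disjoint.

Let $\mathcal G$ be the information consisting of the centers and of all colors outside the boxes of the safe centers. Given $\mathcal G$, these boxes are independent and unbiased. By shielding,
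$$
A_n=A^0+\sum_{z\text{ safe center}}X_z,\qquad X_z=|H\cap\Lambda_r(z)|,
$$
where $A^0$ is determined by $\mathcal G$, and $X_z$ depends only on $\mathcal G$ and the box of $z$. The same is true of the event $E_z$ that the core meets both $H$ and $K$. Call a safe center *active* if $P(E_z\mid\mathcal G)\ge\varepsilon$, and let $M$ be the number of active centers.

Let $\mathcal P$ be the event that $\partial H\cap\Lambda_R$ contains a path of diameter at least $R/12$. We claim that $\lambda$ and $\varepsilon$ can be fixed so that
$$
P(\mathcal P,\ M<cR/r)\le Ce^{-cR/r}\,\psi(3R,n). \tag{11}
$$
The event $\mathcal P$ requires $k$ arms from $\Gamma_{3R}$ to $\Gamma_n$. This gives the last factor and settles the case of bounded $R/r$. For large $R/r$ we condition on the colors outside $\Lambda_{3R}$.

The path visits the boundary of every tile in some connected set of $j=\lfloor cR/r\rfloor$ tiles meeting $\Lambda_R$. There are at most $C^j$ such sets. In each set, select in advance $j'\ge cj$ tiles at distance more than $10r$ from one another and from the origin. We then make three estimates.

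1. The selected tiles are bad independently, each with probability at most $q$, say. The probability that at least half of them are bad in some set is at most $C^j2^{j'}q^{j'/2}$. We fix $\lambda$ so that this is at most $e^{-j}$.
2. Given the coloring, choose the path, its set of tiles, and a site of the path on the boundary of each good selected tile. These sites lie within distance $s-1$ of a center independently, each with probability at least $c\lambda^{-2}$. Except with probability $e^{-cj}$, we obtain at least $c_1j$ such centers, where $c_1>0$ depends only on $\lambda$. Each of them is safe and satisfies $E_z$.
3. At most $Cj$ centers lie within distance $s$ of any one set of tiles. Given $\mathcal G$, the events $E_z$ are independent. The probability that, for some set, $E_z$ occurs at $c_1j/2$ or more inactive safe centers is at most $C^j2^{Cj}\varepsilon^{c_1j/2}$. We fix $\varepsilon$ so that this is at most $e^{-j}$.

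Outside these three exceptional events $M\ge c_1j/2$, which proves (11).

For an active center we have
$$
P(\Lambda_s(z)\subset H\mid\mathcal G)\ge c,\qquad P(\Lambda_s(z)\cap H=\emptyset\mid\mathcal G)\ge c. \tag{12}
$$
The event that the core meets $H$ is decreasing and has conditional probability at least $\varepsilon$. By Harris and RSW we may add a white circuit around the core within the box, and then the whole core lies in $H$. Likewise, the event that the core meets $K$ is increasing. An added black circuit then lies in $K$ and separates the core from the origin.

A first consequence is that long thin holes are rare:
$$
P(A_n\le x,\ \partial H\not\subset\Lambda_R)\le Ce^{-cR/\sqrt x}\,\psi(\sqrt x,n),\qquad 4\sqrt x\le R\le n/4. \tag{13}
$$
Take $s=\lceil\sqrt x\rceil+1$, so that a core has more than $x$ sites. If $R<r$, then (13) follows from (10). Otherwise, the event implies $\mathcal P$ and that no active core lies in $H$. Equations (11) and (12) bound its probability by $Ce^{-cR/r}\psi(3R,n)$. The ratio $\psi(3R,n)/\psi(\sqrt x,n)$ is only polynomial in $R/\sqrt x$.

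A second consequence is a bound on characteristic functions. Both $|H\cap\Lambda_s(z)|$ and $X_z-|H\cap\Lambda_s(z)|$ are decreasing, so their covariance is nonnegative. Hence (12) gives $\mathrm{Var}(X_z\mid\mathcal G)\ge cr^4$. Since $0\le X_z\le|\Lambda_r|$ and $\cos x\le1-2x^2/\pi^2$ for $|x|\le\pi$, comparing two independent copies of $X_z$ gives
$$
\big|E(e^{itX_z}\mid\mathcal G)\big|\le1-ct^2r^4\qquad\text{for }|t|\le\pi/|\Lambda_r|. \tag{14}
$$

To handle $t$ of order one, we show that at an active center $X_z$ takes two values differing by exactly 1. Take a coloring of the box in which $E_z$ occurs, so that some $v\in\partial H$ lies in the core. The white cluster $W$ is adjacent to $v$. It also leaves $\Lambda_r(z)$, because $\partial H$ surrounds the origin. Thus a white path runs from some $y\in\Gamma_{2s}(z)$ to a site of $H$ outside $\Lambda_r(z)$ without returning to the box. Similarly, the arms of $v$ give $k$ disjoint black paths from other sites of that ring to $\Gamma_n$.

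Choose a neighbor $y'\in\Gamma_{2s-1}(z)$ of $y$ that is adjacent to no corner of the box other than possibly $y$. Color the box black except for $y$, or except for $y$ and $y'$. In both cases the black part is a union of lattice triangles connected through their edges. It is therefore biconnected and lies in $K$. The far end of the white path remains in $H$ by shielding, so $H$ meets the box in $\{y\}$ or $\{y,y'\}$ respectively. Outside the box the two colorings have the same $K$ and the same $H$. Taking $s=2$, where the box has a fixed size, we conclude that for each $t_0>0$,
$$
\big|E(e^{itX_z}\mid\mathcal G)\big|\le1-c(t_0)\qquad\text{for }t_0\le|t|\le3\pi/2. \tag{15}
$$

We can now prove that the distribution varies slowly. Let $h\le n^2/100$. Take a smooth function $0\le g\le1$ supported in $[1/2,2]$ and equal to 1 on $[1,3/2]$, and put $\varphi(t)=E[g(A_n/h)e^{itA_n}]$. We claim that
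$$
|\varphi(t)|\le C\,\psi(\sqrt h,n)\,(1+h|t|)^{-3},\qquad|t|\le\pi. \tag{16}
$$
For bounded $h|t|$ this follows from $P(A_n\le2h)\le C\psi(\sqrt h,n)$. Otherwise take $R=2\sqrt h$. Let $s$ be the largest integer with $\frac32|t|\,|\Lambda_{\lambda s}|\le\pi$, or let $s=2$ if there is no such integer $s\ge2$. In both cases $R/r\ge c\sqrt{h|t|}$. By (14) or (15),
$$
\big|E(e^{it'A_n}\mid\mathcal G)\big|\le(1-c)^M\qquad\text{whenever }|t'-t|\le|t|/2.
$$
Write $g(A_n/h)=\int\hat g(v)e^{ivA_n/h}dv$ and split the integral at $|v|=h|t|/2$. Since $\hat g$ decays rapidly,
$$
\big|E[g(A_n/h)e^{itA_n}\mid\mathcal G]\big|\le C(1-c)^M+C(h|t|)^{-3}.
$$
If $h/2\le A_n\le2h$, then $\partial H$ meets $\Lambda_{\lceil\sqrt h\rceil}$ and has diameter at least $\sqrt h/3$, so $\mathcal P$ occurs. The conditional expectation therefore vanishes unless there are $k$ arms from $\Gamma_{3R}$ to $\Gamma_n$, an event determined by $\mathcal G$. Using the last display when $M\ge cR/r$, and (11) otherwise, gives (16).

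Fourier inversion, with $|e^{-itj}-e^{-ith}|\le|t|(j-h)$, now yields
$$
|P(A_n=j)-P(A_n=h)|\le C\,\frac{j-h}{h^2}\,\psi(\sqrt h,n),\qquad h\le j\le3h/2. \tag{17}
$$

The remaining ingredient is that $A_n/n^2$ converges in law. Rescale $\Lambda_n$ by $1/n$. By Ref. [13] we may couple the systems so that the collections of interface loops converge almost surely, with loops compared in the uniform distance. For a limiting loop $\ell$, let its *filling* be the set of points about which it winds ($k=1$), or which it separates from infinity ($k=2$). This description of the backbone by filled loops is the one used in Ref. [6]. Let $H_\infty$ be the union of the fillings that contain 0.

By Fubini's theorem, it suffices to show that the indicator of $z\in H$ converges in probability to that of $z\in H_\infty$, for each fixed $z\ne0$. By RSW we may assume that no loop of diameter at least $|z|/2$ comes within distance $\delta$ of $0$ or $z$, at a cost in probability that vanishes with $\delta$. For $k=1$, we have $z\in H$ exactly when some discrete loop winds about both points, and winding numbers converge.

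For $k=2$, the circuit $\partial H$ lies within $O(1/n)$ of the outer interface of $W$. If it surrounds both points along a subsequence, a limit of these interfaces separates both from infinity, so $z\in H_\infty$.

Conversely, suppose that $\ell$ separates both points from infinity. The white side of an approximating loop lies in a single hole, whose boundary circuit we call $\gamma$. If $\gamma$ surrounds both points, then $z\in H$. Suppose that it does not surround one of them. There is a closed polygon winding about that point, with vertices inside $\gamma$ and with sides of length $o(1)$. Some excursion of this polygon outside $\gamma$ is then a short chord which, with either arc of $\gamma$, winds about the point. Thus $\gamma$ crosses an annulus with radii $o(1)$ and $\delta/3$ four times.

At least two of the sectors between these crossings lie inside $\gamma$. Each contains a white crossing, since otherwise a black path through the hole would join two sites of $\gamma$. This makes six arms. For inner radius $\epsilon$, a union bound over positions at distance at least $d$ from the boundary gives $O(\epsilon^{-2}\epsilon^{5/2})\to0$. Closer to the boundary, the two white arms and a black arm between them lie in a half-plane, which has total probability $O(d/\delta^2)$. Letting $n\to\infty$, then $d\to0$, and then $\delta\to0$ proves the convergence.

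We denote the limiting distribution function of $A_n/n^2$ by $\Phi$. By (10), $\Phi(\epsilon)>0$ for every $\epsilon>0$.

To derive the size distribution, let $F(x)=1+\sum_{h\le x}h\rho(h)$. By (10), $F(x)\asymp1/\psi(\sqrt x)$. Use (13) to discard holes extending beyond radius $(xn^2)^{1/4}$, both at finite $n$ and in the limit defining $F$, and apply (9) to the others. For small $x/n^2$ this gives
$$
P(A_n\le x)=\big[1+O((x/n^2)^c)\big]\,F(x)\,\psi(n). \tag{18}
$$
Fix $y>0$ and a small $\epsilon$ such that $\Phi$ is continuous at $\epsilon$ and $y\epsilon$. Taking $n=\sqrt{x/\epsilon}$ in (18) shows that every limit point of $F(yx)/F(x)$, as $x\to\infty$, equals $[1+O(\epsilon^c)]\Phi(y\epsilon)/\Phi(\epsilon)$. As $\epsilon$ is arbitrarily small, the limit exists. Thus $F$ is regularly varying [19], and by (1) its index is $\xi/2$.

Similarly, every limit point of
$$
F(x)\psi(\sqrt x)=\frac{F(x)}{F(\epsilon x)}\,F(\epsilon x)\,\psi(\sqrt x)
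$$
equals $[1+O(\epsilon^c)]\,\epsilon^{-\xi/2}\Phi(\epsilon)$. Hence $F(x)\psi(\sqrt x)$ converges to a constant $b\in(0,\infty)$. In particular $\psi$ is regularly varying with index $-\xi$.

Now average (17) over $h<j\le(1+\eta)h$ and use (18). As $h\to\infty$ and $n^2/h\to\infty$,
$$
\frac{P(A_n=h)}{\psi(n)}=\frac{F(h)}{h}\left[\frac{(1+\eta)^{\xi/2}-1}{\eta}+O(\eta)+o(1)\right].
$$
Letting $\eta\to0$ gives $h\rho(h)\sim\frac\xi2F(h)/h$. This proves (3) and (4), with $a=\xi b/2$. It also proves (5), since for bounded $h$ that statement is (2).

Next we consider a single periodic sample, and put $m=L^2\psi(L)$. We first locate the largest cluster or block, by moment estimates of the kind used for clusters in Ref. [20]. Two sites at distance $d$ belong to the same cluster or block with probability at most $C\psi(d)^2$, and $\sum_{d\le\ell}d\,\psi(d)^2\le C\ell^2\psi(\ell)^2$ by regular variation. Therefore $ES^2\le Cm^2$. Also, since $\xi<1/2$, the squared masses of all clusters or blocks of diameter below $\delta L$ have expected sum at most $C\delta m^2$ for large $L$.

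For a lower bound, count the sites of $\Lambda_\ell$ with $k$ arms to $\Gamma_{3\ell}$, on the event that a black circuit separates $\Lambda_\ell$ from $\Gamma_{3\ell}$. These sites lie in one cluster or block. Their number has mean at least $c\ell^2\psi(\ell)$ by Harris, and second moment at most $C[\ell^2\psi(\ell)]^2$. It therefore exceeds $c\ell^2\psi(\ell)$ with probability at least $c$. Repeat this in many disjoint hexagons with $\ell$ a small multiple of $L$. We find that, with probability arbitrarily close to 1, $S/m$ is bounded away from $0$ and $\infty$ and the largest cluster or block has diameter at least $\delta L$, for a small $\delta>0$.

For the first limit in (6) it is thus enough to prove, for fixed $\delta$, that
$$
E\max_{\mathcal C}\left|\frac{N_h(\mathcal C)}{\rho(h)}-|\mathcal C|\right|=o(m), \tag{19}
$$
where $\mathcal C$ ranges over clusters or blocks of diameter at least $\delta L$. We compare the two counts by a second moment, as was done for box counts of clusters in Ref. [8].

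Since $\theta\tau<D$, we can choose $0<\kappa<1/2$ with $L^{2\kappa}/\rho(h)=o(m)$. Put $r=L^\kappa\sqrt h=o(L)$. Call $x$ *counted* if it lies in a hole of size $h$ whose boundary is contained in $\Lambda_r(x)$. As $h\le L^\theta$ with $\theta<1$, every hole of $\mathcal C$ of size $h$ containing $x$ is also a hole of $K^{\Gamma_{\delta L/4}(x)}$. By (13), the expected number of uncounted sites in such holes is at most $CL^2e^{-cL^\kappa}$, which is negligible. Define
$$
Y_x^\Gamma=\frac{\mathbf 1\{x\text{ is counted for }K^\Gamma\}}{h\rho(h)}-\mathbf 1\{x\in K^\Gamma\}.
$$
If $\Gamma$ surrounds $\Lambda_R(x)$ with $R\ge4r$, then (9), (13) and (3) give
$$
E|Y_x^\Gamma|\le C\,P(x\in K^\Gamma),\qquad|EY_x^\Gamma|\le\big[C(r/R)^c+o(1)\big]\,P(x\in K^\Gamma). \tag{20}
$$
Also, $|Y_x^\Gamma|$ can only increase when $\Gamma$ is replaced by a smaller circuit around $\Lambda_r(x)$.

Divide the torus into $O(\eta^{-2})$ tiles $B$ of diameter at most $\eta L$, where $\eta\ll\delta$. Let $\Gamma_B$ be the ring of radius $\delta L/4$ about a site $x_B\in B$. Write $Y_x=Y_x^{\Gamma_B}$ and $Z_B=\sum_{x\in B}Y_x$. We show that $EZ_B^2=o(m^2)$ by splitting the pairs $x,y$ according to their distance $d$.

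- For $d\le12r$, use $|Y_y|\le C/[h\rho(h)]$. These pairs contribute at most $Cm\,r^2/[h\rho(h)]=o(m^2)$.
- For $d>12r$, the hexagons $\Lambda_{d/3}(x)$ and $\Lambda_{d/3}(y)$ and the region between $\Gamma_{2d}(x)$ and $\Gamma_B$ are independent. Hence $E|Y_xY_y|\le C\psi(d)\psi(L)$, and pairs with $12r<d\le\eta'L$ contribute at most $C\eta'm^2$.
- For $d>\eta'L$, put $R=\sqrt{rL}$, and let $\Theta$ be the outermost black circuit in $\Lambda_{d/3}(x)\setminus\Lambda_R(x)$. If it exists, $Y_y$ is determined by the colors on and outside it, and $Y_x=\mathbf 1\{\Theta\subset K^{\Gamma_B}\}Y_x^\Theta$. By (20), this case contributes at most $o(1)E[|Y_y|\mathbf 1\{x\in K^{\Gamma_B}\}]=o(\psi(L)^2)$ to $|EY_xY_y|$. By Harris and independence, the case where $\Theta$ does not exist contributes at most $C(R/d)^c\psi(d)^2=o(\psi(L)^2)$.

Letting $\eta'\to0$ after $L\to\infty$ gives $EZ_B^2=o(m^2)$.

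Suppose that a black circuit separates $\Lambda_{2\eta L}(x_B)$ from $\Gamma_B$. Then each $\mathcal C$ either misses the interior of this circuit or coincides there with $K^{\Gamma_B}$. The contribution of $B$ to the difference in (19) is accordingly $0$ or $Z_B$. If there is no such circuit, the contribution is at most $\sum_{x\in B}|Y_x|$ in absolute value. By Harris and (20), the expected total from all such tiles is at most $C(\delta)\eta^cm$. These bounds do not depend on $\mathcal C$, so letting $\eta\to0$ proves (19).

For the total number of holes, note that a site in a hole of size at most $x$ lies within distance $\lceil\sqrt x\rceil$ of $\mathcal C$. When the largest cluster or block has diameter at least $\delta L$, the expected number of its holes with size in $(x/2,x]$ is thus at most $C(\delta)m/[x\psi(\sqrt x)]$, for $x\le(\delta L/10)^2$. This is summable over dyadic $x$, and there are only $O(\delta^{-2})$ larger holes. The second limit in (6) now follows from the first, applied to each fixed $h$. Finally, if $h\ge L^\theta$ with $\theta>D/\tau$, then $\rho(h)S\to0$ in probability, and the integer $N_h$ cannot be asymptotic to it.

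We come last to the largest hole. Let $\mathcal B$ and $\mathcal W$ be the largest black and white clusters, with ties broken by position. Let $h_{\max}$ and $h'_{\max}$ be the sizes of their largest holes. These have the same law. Follow a path from any site until it first meets $\mathcal B\cup\mathcal W$. If it meets $\mathcal W$ first, the site is in the hole of $\mathcal B$ that contains $\mathcal W$. Otherwise it is in the hole of $\mathcal W$ that contains $\mathcal B$. These two holes cover the torus, so
$$
h_{\max}+h'_{\max}\ge L^2
$$
in every configuration, the two single-color configurations being trivial. Color symmetry thus gives the inequality $Eh_{\max}\ge L^2/2$.

The inequality is strict by a margin. Cut the torus into ten horizontal bands of nearly equal height. By RSW and Harris, with probability at least $c$ the bands contain wrapping circuits that are alternately black and white. Every cluster is then confined to three consecutive bands, so its largest hole contains the other seven. On this event $h_{\max}+h'_{\max}\ge1.3L^2$ for large $L$, which proves (7). The margin obtained in this way is very small, so it is compatible with the numerical value near $1/2$ reported in Ref. [4].

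Note that our proofs are for site percolation on the triangular lattice. They bear on the bond model simulated in Ref. [1] only through universality. Equation (3) shows that any slowly varying correction to $h^{-\tau}$ is exactly that of $1/\psi(\sqrt h)$, but we have not shown that this correction tends to a constant. We have also not treated the holes cut from a hull, for which Ref. [4] predicts $\tau=15/8$ and $5/3$.

In summary, the two assumptions behind $\tau=1+D/2$, a power law in the hole size and proportionality to the surrounding mass, are theorems for both simple and backbone holes. They hold at each individual size, and in a single sample up to the optimal power of $L$. The exponent of the backbone-hole class that describes NEP is $2-\xi/2=1.82166658\ldots$, which is transcendental because $\xi$ is [6].

---

[1] M. Sheinman, A. Sharma, J. Alvarado, G. H. Koenderink, and F. C. MacKintosh, Phys. Rev. Lett. **114**, 098104 (2015).

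[2] J. Alvarado, M. Sheinman, A. Sharma, F. C. MacKintosh, and G. H. Koenderink, Nat. Phys. **9**, 591 (2013).

[3] G. Pruessner and C. F. Lee, Phys. Rev. Lett. **116**, 189801 (2016); M. Sheinman, A. Sharma, and F. C. MacKintosh, *ibid.* **116**, 189802 (2016).

[4] H. Hu, R. M. Ziff, and Y. Deng, arXiv:1605.03685; Phys. Rev. Lett. **117**, 185701 (2016). The statement on the largest hole is taken from the arXiv version.

[5] G. F. Lawler, O. Schramm, and W. Werner, Electron. J. Probab. **7**, no. 2 (2002).

[6] P. Nolin, W. Qian, X. Sun, and Z. Zhuang, arXiv:2309.05050, Theorems 1.1 and 1.2. See also J. Miller and W. Werner, arXiv:2610.31648.

[7] O. Schramm, S. Sheffield, and D. B. Wilson, Commun. Math. Phys. **288**, 43 (2009).

[8] C. Garban, G. Pete, and O. Schramm, J. Amer. Math. Soc. **26**, 939 (2013).

[9] J. Miller and Y. Yuan, arXiv:2604.13845.

[10] J. van den Berg, D. Kiss, and P. Nolin, arXiv:1512.05335.

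[11] J. Cardy and R. M. Ziff, J. Stat. Phys. **110**, 1 (2003).

[12] C. Beneš, Ann. Probab. **36**, 91 (2008).

[13] F. Camia and C. M. Newman, Commun. Math. Phys. **268**, 1 (2006).

[14] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[15] H. Kesten, Probab. Theory Relat. Fields **73**, 369 (1986).

[16] F. Camia, Commun. Pure Appl. Math. **77**, 2138 (2024).

[17] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977).

[18] J. van den Berg and R. Conijn, arXiv:1208.4014 and arXiv:1310.2019.

[19] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Chap. 1.

[20] C. Borgs, J. T. Chayes, H. Kesten, and J. Spencer, Commun. Math. Phys. **224**, 153 (2001).
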